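\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\axiom}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{A Short Proof of the Axiomatization of\\ Recursive Borda Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{GN} characterize the regular recursive Borda rules by five axioms.
We give a short, self-contained proof of their theorem under the same hypotheses.
The first step sums a profile over the relabelings that preserve its own bottom tier, and shows that this tier depends only on the Borda scores.
The second step uses one transposition identity twice, and shows that the tier is a lower interval of the scores.
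The proof needs neither the cycle--cocycle decomposition nor Debord's realizability theorem.
It also yields the characterizations of the Baldwin, strict Nanson, and Nanson rules, which answers the question of Goto and Nakada whether one amplification argument can cover all these cases.
\end{abstract}

\section{Introduction}
\subsection{Motivation}

The Borda rule ranks all alternatives from a single count.
The rules of \citet{Nanson} and \citet{Baldwin} instead discard some low-scoring alternatives and count again, and in this way they always elect a Condorcet winner when there is one.
\citet{Young} showed that four axioms force the one-shot use of Borda scores.
\citet{GN} obtained the counterpart for repeated counting: \textit{Neutrality}, \textit{Bottom Consistency}, \textit{Weak Faithfulness}, \textit{Cancellation}, and \textit{Bottom Independence} characterize the class of regular recursive Borda rules.

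The difficulty in their theorem lies in identifying the alternatives eliminated in a single round.
Their proof extends the bottom tier to all rational weighted tournaments by the realizability theorem of \citet{Debord}.
It then discards the cyclic part of a tournament by the cycle--cocycle decomposition, determines the bottom tiers of certain star vectors by a case analysis, and deduces the general case from these.
In their Section~6.4 they ask whether a common amplification argument, one that adds up relabeled copies of a profile, can handle the general class together with the two Nanson rules.

The obstacle is the weakness of \textit{Bottom Consistency}.
When two electorates are merged, the axiom in general gives only a lower bound on the new bottom tier, so amplification may lose information.
It loses none, however, if all the copies have the same bottom tier.
We therefore use exactly those relabelings that map the bottom tier to itself.
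The amplified profile then has only one free majority margin, the one between the bottom tier and its complement.
If the Borda scores vanish, so does this margin, and \textit{Cancellation} applies.
This observation replaces the whole analysis of weighted tournaments.

The star vectors need not be classified either.
Any score vector differs from its image under a transposition by a transfer of points between two alternatives.
Applied to a single ballot, this identity shows that the recipient of a transfer is not eliminated.
Symmetry then forces the donor to be eliminated, and the same identity, applied to an arbitrary score vector, shows that the bottom tier is a lower interval.

Section~\ref{sec:model} fixes notation.
Section~\ref{sec:main} presents the main theorem, whose key step is proved in Appendix~\ref{app:A}.
Sections~\ref{sec:condorcet} and~\ref{sec:canonical} derive the other two theorems of \citet{GN} with the same tools, and Section~\ref{sec:discussion} concludes.

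\subsection{Related literature}

The three theorems and two propositions below are all due to \citet{GN}; our contribution is the proof.
Their argument belongs to the linear-algebraic tradition of \citet{Young}, \citet{Zwicker}, and \citet{BP}.
\textit{Bottom Independence} comes from \citet{FBC}.
\citet{Lederer} uses it to characterize other sequential scoring rules.

Amplification was introduced by \citet{HS} to give a direct proof of Young's theorem.
Lemma~\ref{lem:amplify} is an application of their technique.
The closest earlier simplification is the note of \citet{GNnote}, which amplifies over the permutations that fix one or two given alternatives.
That note covers only the Baldwin rule and assumes \textit{Strong Bottom Consistency} and full \textit{Faithfulness}.
Moreover, its version of \textit{Cancellation} postulates a complete tie whenever all Borda scores are zero, which is what Lemma~\ref{lem:amplify} has to prove.

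Several smaller devices are borrowed.
The pair of ballots in Lemma~\ref{lem:realize} is that of \citet{McGarvey}.
The cancellation argument in Lemma~\ref{lem:reverse} goes back to \citet{Young}, and versions of it appear in both papers of Goto and Nakada.
The transposition identity, the symmetrization around one alternative, and the idea of splitting off a vector with a zero coordinate all occur in \citet{GN}, where they are applied after the star vectors have been classified.
Here they are arranged so that this classification is unnecessary.
No cited result is used in the proofs.

\section{The model and notation}\label{sec:model}

\subsection{Profiles and voting rules}

There are countably infinitely many potential voters and a finite set $A$ of at least three alternatives.
A \emph{profile} $P$ on a nonempty feasible set $B\subseteq A$ assigns a strict linear order on $B$ to each member of a finite nonempty electorate.
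We write $P|_C$ for its restriction to $C\subseteq B$ and $\sigma P$ for its relabeling by a permutation $\sigma$ of $A$.
Permutations also act on rankings, matrices, and vectors by relabeling, and a permutation of $B$ is understood to fix $A\setminus B$.
The union $P\cup Q$ is defined for profiles on the same feasible set with disjoint electorates.
A \emph{copy} of $P$ has the same ballots, cast by possibly different voters, and $k*P$ is a union of $k$ disjoint copies.

A \emph{voting rule} $F$ assigns a weak order $F(P)$ on $B$ to every profile $P$ on every feasible set $B$.
Its lowest indifference class, the \emph{bottom tier}, is denoted by $W(P)$.
This set is nonempty, and $W(P)=B$ means that all alternatives are tied.
Anonymity is not assumed.

\subsection{Majority margins and Borda scores}

The margin $T_{ab}(P)$ is the number of voters who prefer $a$ to $b$ minus the number who prefer $b$ to $a$.
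The centered Borda score of $a$ is $\beta_a(P)=\sum_{b\in B\setminus\{a\}}T_{ab}(P)$.
Both $T$ and $\beta$ are additive over unions, commute with relabeling, and change sign when all ballots are reversed.
The vector $\beta(P)$ lies in
\[
\mathcal S(B)=\Bigl\{s\in\mathbb Q^B:\sum_{a\in B}s_a=0\Bigr\}.
\]
Let $e_a$ be the unit vector of $a$.
An alternative $x$ is a \emph{dummy} at $P$ if $T_{xy}(P)=0$ for all $y$.

For distinct $a,b\in B$, list the other alternatives as $c_1,\dots,c_r$, and let $E_{ab}$ consist of the two ballots
\[
a\succ b\succ c_1\succ\dots\succ c_r
\qquad\text{and}\qquad
c_r\succ\dots\succ c_1\succ a\succ b .
\]
Here $a$ beats $b$ by margin $2$ and every other pair is tied, so $\beta(E_{ab})=2(e_a-e_b)$.

\begin{lemma}\label{lem:realize}
For every integer vector $s\in\mathcal S(B)$, there is a profile with score vector $2s$ at which every $x$ with $s_x=0$ is a dummy.
\end{lemma}

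\begin{proof}
If $s=0$, take a ballot and its reverse.
Otherwise, matching the positive units of $s$ with its negative units expresses $s$ as a sum of vectors $e_a-e_b$ with $s_a>0>s_b$.
Take the union of the corresponding profiles $E_{ab}$.
\end{proof}

\section{Recursive Borda aggregation rules}\label{sec:main}

\subsection{Recursive Borda rules}

Suppose that $D$ selects a nonempty set $D(P)\subseteq B$ at every profile $P$ on every feasible set $B$.
The \emph{recursive elimination rule} $F^D$ is defined by induction on $|B|$.
Its bottom tier at $P$ is $D(P)$, and any remaining alternatives are ranked above this tier according to $F^D(P|_{B\setminus D(P)})$.
We call $F^D$ a \emph{recursive Borda rule} if the following hold for all profiles $P,Q$ on a common feasible set $B$.
\begin{itemize}
\item[] \textbf{Neutrality.} $D(\sigma P)=\sigma D(P)$ for every permutation $\sigma$ of $A$.
\item[] \textbf{Borda Reducibility.} If $\beta(P)=\beta(Q)$, then $D(P)=D(Q)$.
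\item[] \textbf{Homogeneity.} $D(k*P)=D(P)$ for every positive integer $k$.
\item[] \textbf{Minimum-Score Elimination.} If $\beta(P)\ne0$, then $\arg\min_a\beta_a(P)\subseteq D(P)\subsetneq B$.
\end{itemize}
At the score vector $s$, the \emph{Baldwin rule} eliminates $\arg\min_a s_a$ and the \emph{Nanson rule} eliminates $\{a:s_a\le0\}$.
The \emph{strict Nanson rule} eliminates $\{a:s_a<0\}$ if $s\neq0$, and all of $B$ if $s=0$.

\subsection{The axiomatic foundation}

The following axioms are imposed on every feasible set $B$ and all profiles on it.

\axiom{Neutrality} $F(\sigma P)=\sigma F(P)$ for every permutation $\sigma$ of $A$.

\axiom{Bottom Consistency} If $P$ and $Q$ have disjoint electorates, then
\begin{enumerate}[(B1)]
\item $W(P)\cap W(Q)\subseteq W(P\cup Q)$;
\item $W(P)=B$ implies $W(P\cup Q)=W(Q)$;
\item $W(P)=W(Q)$ implies $W(P\cup Q)=W(P)$.
\end{enumerate}

\axiom{Weak Faithfulness} If $|B|\ge2$ and $P$ has one voter, then her top alternative is not in $W(P)$.

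\axiom{Cancellation} If $T(P)=0$, then $W(P)=B$.

\axiom{Bottom Independence} If $C=B\setminus W(P)$ is nonempty, then $F(P)|_C=F(P|_C)$.
\medskip

The first four axioms govern a single round of elimination.

\begin{proposition}\label{prop:local}
Let $F$ satisfy \textit{Neutrality}, \textit{Bottom Consistency}, \textit{Weak Faithfulness}, and \textit{Cancellation}.
Then there are maps $\Delta_B:\mathcal S(B)\to2^B\setminus\{\emptyset\}$, one for each feasible set $B$, such that for all $s,t\in\mathcal S(B)$:
\begin{enumerate}[(i)]
\item $W(P)=\Delta_B(\beta(P))$ for every profile $P$ on $B$;
\item $\Delta_{\sigma B}(\sigma s)=\sigma\Delta_B(s)$ for every permutation $\sigma$ of $A$;
\item $\Delta_B(\lambda s)=\Delta_B(s)$ for every rational $\lambda>0$;
\item $\Delta_B(s)=B$ if and only if $s=0$;
\item $\Delta_B(s)=\{a\in B:s_a\le c\}$ for some $c=c_B(s)\in[\min_a s_a,0]$;
\item $\Delta_B(s)\cap\Delta_B(t)\subseteq\Delta_B(s+t)$, with equality if $\Delta_B(s)=\Delta_B(t)$.
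\end{enumerate}
\end{proposition}

The proof, given in Appendix~\ref{app:A}, has two steps.
Amplification over the bottom tier yields (i)--(iii) and (vi), and the transposition identity then leads to (iv) and (v).

\begin{definition}
A recursive Borda rule is \emph{regular} if its bottom tier is represented by maps $\Delta_B$ with properties (i)--(vi).
\end{definition}

\begin{theorem}[\citealp{GN}, Theorem 1]\label{thm:main}
A voting rule is a regular recursive Borda rule if and only if it satisfies \textit{Neutrality}, \textit{Bottom Consistency}, \textit{Weak Faithfulness}, \textit{Cancellation}, and \textit{Bottom Independence}.
\end{theorem}

\begin{proof}
Let $F$ satisfy the axioms and put $D=W$.
By \textit{Bottom Independence} and induction on $|B|$, we have $F=F^D$.
Proposition~\ref{prop:local} supplies (i)--(vi).
Given (i), Borda Reducibility is immediate, Neutrality of $D$ follows from (ii), Homogeneity from (iii), and Minimum-Score Elimination from (iv) and (v).

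Conversely, let $F^D$ be a regular recursive Borda rule.
\textit{Bottom Independence} holds by construction, and \textit{Neutrality} follows from that of $D$ by induction on $|B|$.
Property (vi) gives (B1) and (B3).
Property (iv) gives \textit{Cancellation}, and also (B2), because $W(P)=B$ forces $\beta(P\cup Q)=\beta(Q)$.
A single voter's top alternative has score $|B|-1$, so (v) gives \textit{Weak Faithfulness}.
\end{proof}

\section{Condorcet-consistent aggregation}\label{sec:condorcet}

An alternative $x$ is a \emph{Condorcet winner} at $P$ if $T_{xy}(P)>0$ for all $y\ne x$.
\textit{Condorcet Consistency} requires such an alternative to be ranked first and alone.

\begin{theorem}[\citealp{GN}, Theorem 2]\label{thm:condorcet}
A recursive Borda rule $F^D$ satisfies \textit{Condorcet Consistency} if and only if $\beta_x(P)\le0$ for every profile $P$ and every $x\in D(P)$.
In particular, all regular recursive Borda rules satisfy it.
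\end{theorem}

\begin{proof}
A Condorcet winner has a positive score as long as some rival remains.
Under the stated condition it therefore outlasts all its rivals.
Regular rules meet the condition by (v).

Now suppose that $x\in D(P)$ and $s_x>0$, where $s=\beta(P)$.
The integer vector
\[
t=(|B|-1)s-s_x\sum_{y\ne x}(e_x-e_y)\in\mathcal S(B)
\]
has $t_x=0$.
By Lemma~\ref{lem:realize}, some profile with score vector $2t$ has $x$ as a dummy.
Add $s_x$ copies of $E_{xy}$ for each $y\ne x$, and call the result $Q$.
Then $x$ is a Condorcet winner at $Q$, and $\beta(Q)=2(|B|-1)s$.
Borda Reducibility, Homogeneity, and Minimum-Score Elimination give $x\in D(Q)=D(P)\ne B$, so $x$ is not ranked first at $Q$.
\end{proof}

\section{Axiomatizations of the canonical rules}\label{sec:canonical}

Four further axioms separate the Baldwin rule and the two Nanson rules.
In the first two, $P$ and $Q$ have disjoint electorates.

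\axiom{Strong Bottom Consistency} If $W(P)\cap W(Q)\ne\emptyset$, then $W(P\cup Q)=W(P)\cap W(Q)$.

\axiom{Survival Consistency} If $W(P\cup Q)\ne B$, then $W(P\cup Q)\subseteq W(P)\cup W(Q)$.

\axiom{Dummy Retention} If $W(P)$ contains a dummy, then $W(P)=B$.

\axiom{Dummy Exclusion} Every dummy at $P$ belongs to $W(P)$.

\begin{proposition}\label{prop:canonical}
Let $F$ and $\Delta_B$ be as in Proposition~\ref{prop:local}, and let $s\in\mathcal S(B)$ be nonzero.
\begin{enumerate}[(a)]
\item Under \textit{Strong Bottom Consistency}, $\Delta_B(s)=\arg\min_a s_a$.
\item Under \textit{Survival Consistency} and \textit{Dummy Retention}, $\Delta_B(s)=\{a:s_a<0\}$.
\item Under \textit{Dummy Exclusion}, $\Delta_B(s)=\{a:s_a\le0\}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:B}.

\begin{theorem}[\citealp{GN}, Theorem 3]\label{thm:canonical}
A voting rule is
\begin{enumerate}[(a)]
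\item the Baldwin rule if and only if it satisfies \textit{Neutrality}, \textit{Strong Bottom Consistency}, \textit{Weak Faithfulness}, \textit{Cancellation}, and \textit{Bottom Independence};
\item the strict Nanson rule if and only if it satisfies \textit{Neutrality}, \textit{Bottom Consistency}, \textit{Survival Consistency}, \textit{Weak Faithfulness}, \textit{Dummy Retention}, and \textit{Bottom Independence};
\item the Nanson rule if and only if it satisfies \textit{Neutrality}, \textit{Bottom Consistency}, \textit{Weak Faithfulness}, \textit{Dummy Exclusion}, and \textit{Bottom Independence}.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Strong Bottom Consistency} implies (B1)--(B3).
Either dummy axiom implies \textit{Cancellation}, since all alternatives are dummies when $T(P)=0$.
Thus each list contains or implies the axioms of Theorem~\ref{thm:main}, so $F=F^W$, and Proposition~\ref{prop:canonical} together with (iv) identifies $W$.

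Conversely, the three rules plainly have properties (i)--(v).
If two score vectors have a common minimizer, the minimizers of their sum are exactly the common ones.
This gives (vi) and \textit{Strong Bottom Consistency} for the Baldwin rule.
For the other two rules, (vi) is trivial when $s$ or $t$ is zero.
Otherwise it holds because each of the conditions $<0$, $\ge0$, $\le0$, and $>0$ on a coordinate is preserved under addition.
Hence all three rules are regular, and Theorem~\ref{thm:main} applies.
Preservation of $\ge0$ also gives \textit{Survival Consistency} for the strict Nanson rule.
The dummy axioms in (b) and (c) hold because a dummy has score zero.
\end{proof}

\section{Discussion and concluding remarks}\label{sec:discussion}

The proof assigns a separate task to each axiom.
\textit{Neutrality}, \textit{Cancellation}, (B2), and (B3) make the bottom tier a function of the Borda scores.
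Condition (B1) and \textit{Weak Faithfulness} enter only afterwards, to locate that tier at the low end of the scores.
\textit{Bottom Independence} serves only to pass from one round to the next.

The reduction to Borda scores never uses \textit{Strong Bottom Consistency}.
This is why a single amplification serves the general class and all three canonical rules, whereas the argument of \citet{GNnote} is specific to the Baldwin rule.

\appendix
\numberwithin{lemma}{section}

\begin{center}
\Large\textbf{Appendix}
\end{center}

\section{Proof of Proposition~\ref{prop:local}}\label{app:A}

The proposition is trivial for singleton feasible sets, so fix $B$ with $|B|\ge2$.

\subsection*{Step 1. Reduction to Borda scores}

\begin{lemma}[Reversal]\label{lem:reverse}
Let $\varphi$ be either $T$ or $\beta$, and suppose that the bottom tier is $B$ at every profile where $\varphi$ vanishes.
Then $\varphi(P)=\varphi(Q)$ implies $W(P)=W(Q)$.
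\end{lemma}

\begin{proof}
Let $P'$ be a copy of $P$ and $R$ a reversed copy of $P$, each on new voters.
Then $\varphi$ vanishes at $R\cup P'$, $P\cup R$, and $Q\cup R$.
By (B2),
\[
W(P)=W(P\cup R\cup P')=W(P')=W(Q\cup R\cup P')=W(Q).\qedhere
\]
\end{proof}

By \textit{Cancellation}, the lemma applies to $\varphi=T$.
In particular, all copies of a profile have the same bottom tier, and (B3) gives $W(k*P)=W(P)$.

\begin{lemma}[Amplification over the bottom tier]\label{lem:amplify}
If $\beta(P)=0$, then $W(P)=B$.
\end{lemma}

\begin{proof}
Suppose that $S=W(P)\ne B$.
Let $G$ be the group of permutations of $B$ that map $S$ to itself, and let $P^*$ be a union of disjoint copies of the profiles $\sigma P$, one for each $\sigma\in G$.
Each has bottom tier $S$ by \textit{Neutrality}, so $W(P^*)=S$ by (B3).
Each has score vector zero, so $\beta(P^*)=0$.

The matrix $T(P^*)$ is invariant under $G$.
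Two alternatives that are both in $S$, or both outside $S$, are exchanged by an element of $G$, so their margin is zero.
Since $G$ is transitive on $S\times(B\setminus S)$, the margins of members of $S$ over nonmembers have a common value $\mu$.
For $a\in S$ we obtain $0=\beta_a(P^*)=\mu\,|B\setminus S|$.
Thus $T(P^*)=0$, and \textit{Cancellation} gives $S=W(P^*)=B$, a contradiction.
\end{proof}

Lemma~\ref{lem:reverse} now applies to $\varphi=\beta$.
Say that $P$ \emph{represents} $s\in\mathcal S(B)$ if $\beta(P)$ is a positive rational multiple of $s$.
Every $s$ has a representative, by Lemma~\ref{lem:realize}.
If $P$ and $Q$ both represent $s$, then $\beta(k*P)=\beta(l*Q)$ for some positive integers $k,l$, and hence $W(P)=W(Q)$.
We may therefore define $\Delta(s)=\Delta_B(s)$ to be $W(P)$ for any representative $P$ of $s$.

Properties (i) and (iii) and the equality $\Delta(0)=B$ are then immediate, and (ii) follows from \textit{Neutrality}.
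Given $s$ and $t$, Lemma~\ref{lem:realize} provides profiles on disjoint electorates with score vectors $ks$ and $kt$ for a common $k>0$.
Their union represents $s+t$, so (B1) and (B3) give (vi).

\subsection*{Step 2. The shape of the bottom tier}

For distinct $a,b\in B$, let $\tau$ be their transposition.
Every $s\in\mathcal S(B)$ satisfies
\begin{equation}\label{eq:swap}
s=\tau s+(s_a-s_b)(e_a-e_b).
\end{equation}
If $a\in\Delta(s)$, then $b\in\Delta(\tau s)$ by (ii).
Hence (vi) yields
\begin{equation}\label{eq:transfer}
a\in\Delta(s)\ \text{ and }\ b\in\Delta\bigl((s_a-s_b)(e_a-e_b)\bigr)
\quad\Longrightarrow\quad b\in\Delta(s).
\end{equation}

\begin{lemma}[Lower interval]\label{lem:interval}
If $a\in\Delta(s)$ and $s_b\le s_a$, then $b\in\Delta(s)$.
In particular, the nonempty set $\Delta(s)$ contains every minimizer of $s$.
\end{lemma}

\begin{proof}
Let $v$ be the score vector of a single ballot with top alternative $x$, and pick $y\in\Delta(v)$.
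\textit{Weak Faithfulness} gives $x\notin\Delta(v)$, so $y\ne x$ and $v_x>v_y$.
By \eqref{eq:transfer}, applied to $(v,y,x)$ in place of $(s,a,b)$, and by (iii), we have $x\notin\Delta(e_x-e_y)$.

Now let $a\ne b$ and $h=e_a-e_b$.
By (ii), it follows that $a\notin\Delta(h)$.
If also $b\notin\Delta(h)$, then $\Delta(-h)=\tau\Delta(h)=\Delta(h)$, and (vi) gives $\Delta(h)=\Delta(0)=B$, which is absurd.
So $b\in\Delta(\lambda h)$ for every rational $\lambda\ge0$, and \eqref{eq:transfer} proves the lemma.
\end{proof}

\begin{lemma}[Positive scores survive]\label{lem:positive}
If $s_x>0$, then $x\notin\Delta(s)$.
\end{lemma}

\begin{proof}
Suppose that $x\in\Delta(s)$, and let $u$ be the sum of $\sigma s$ over all permutations $\sigma$ of $B$ that fix $x$.
By (ii) and (vi), $x\in\Delta(u)$.
We have $u_x>0$, while the other coordinates of $u$ are equal and therefore negative.
Let $v$ be the score vector of a single ballot with top alternative $x$.
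For a large integer $\lambda$, the alternative $x$ minimizes $v-\lambda u$, so $x\in\Delta(v-\lambda u)$ by Lemma~\ref{lem:interval}.
Since also $x\in\Delta(\lambda u)$, (vi) gives $x\in\Delta(v)$, contrary to \textit{Weak Faithfulness}.
\end{proof}

A nonzero vector in $\mathcal S(B)$ has a positive coordinate, so Lemma~\ref{lem:positive} gives (iv).
Lemmas~\ref{lem:interval} and~\ref{lem:positive} give (v) with $c=\max_{a\in\Delta(s)}s_a$.
This proves Proposition~\ref{prop:local}.\qed

\section{Proof of Proposition~\ref{prop:canonical}}\label{app:B}

\textit{Strong Bottom Consistency} and \textit{Survival Consistency} pass from profiles to score vectors in the same way as (B1) and (B3) did above.

\paragraph{Part (a).}
By (v), $\Delta(s)$ contains all minimizers of $s$.
Suppose that $a\in\Delta(s)$ and $s_b<s_a$ for some $b$.
Then $b$ lies in the bottom tiers of both summands in \eqref{eq:swap}, of the first by (ii) and of the second by (v).
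\textit{Strong Bottom Consistency} and (iii) give $a\in\Delta(s)\subseteq\Delta(e_a-e_b)$, which contradicts (v).

\paragraph{Parts (b) and (c).}
Alternatives with positive scores survive by (v).
If $t\in\mathcal S(B)$ and $t_x=0$, then by Lemma~\ref{lem:realize} some representative of $t$ has $x$ as a dummy.
Consequently,
\begin{equation}\label{eq:zero}
\begin{aligned}
&x\notin\Delta(t)&&\text{under \textit{Dummy Retention}, provided that }t\ne0,\\
&x\in\Delta(t)&&\text{under \textit{Dummy Exclusion}},
\end{aligned}
\end{equation}
where the first line uses (iv).
This settles the alternatives with score zero.

It remains to show that $s_x<0$ implies $x\in\Delta(s)$.
Pick $y\ne x$, and put $g=|s_x|(e_y-e_x)$ and $t=s-g$.
Then $t_x=0$, and $x\in\Delta(g)\ne B$ by (iv) and (v).
In case (c), \eqref{eq:zero} and (vi) give $x\in\Delta(g+t)=\Delta(s)$.
In case (b), we are done if $t=0$, since then $s=g$.
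Otherwise $x\notin\Delta(-t)$ by \eqref{eq:zero}.
\textit{Survival Consistency}, applied to $g=s+(-t)$, gives $x\in\Delta(s)\cup\Delta(-t)$, and hence $x\in\Delta(s)$.\qed

\end{document}
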